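\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{esint}
\usepackage{tikz}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue!60!black,citecolor=blue!60!black}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\def\WW{{\rm W}}
\def\LL{{\rm L}}
\def\CC{{\rm C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\M{\mathbb{R}^{2\times2}}
\def\Z{{\mathcal Z}}
\def\dd{{\rm d}}
\def\e{\varepsilon}
\def\fh{f^p_{\rm hom}}

\title{Energies with values in networks:\\ a short proof by relaxation and collapse of cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Braides, Kristensen and Scalabrino on the
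$\Gamma$-limit of the $p$-Dirichlet energy of planar maps with values in a square
network of vanishing mesh. The main tool is elementary: a compact set of small area
can be sent into the network by a map that is close to the identity and does not
increase $\ell^1$-distances. For $1<p<2$ this reduces the problem to the classical
relaxation theorem, and identifies the limit density as the quasiconvex envelope of
an explicit function. We recover the cell formula and the two-sided estimates, with a
better lower constant as $p\to1$. For $p\ge2$ the same tool gives the limit on every
bounded Lipschitz domain, including the exponent $p=2$, which had been left open.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction and main results}

This paper concerns the homogenization problem introduced by Braides, Kristensen and
Scalabrino \cite{BKS}, in which Sobolev maps are required to take their values in a
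fine grid. Let $\Omega\subset\RR^2$ be a bounded Lipschitz open set, let $p>1$, and
put
$$
Q=(-\tfrac12,\tfrac12)^2,\qquad \Z=\bigcup_{z\in\ZZ^2}(z+\partial Q).
$$
We write $\WW^{1,p}(\Omega,\e\Z)$ for the set of maps in $\WW^{1,p}(\Omega,\RR^2)$
whose values lie in $\e\Z$ almost everywhere. The problem is to find the
$\Gamma$-limit in $\LL^p(\Omega,\RR^2)$, as $\e\to0^+$, of
$$
F^p_\e(u)=
\begin{cases}
\displaystyle\int_\Omega|\nabla u|^p\,\dd x&\hbox{if }u\in\WW^{1,p}(\Omega,\e\Z)\\
+\infty&\hbox{otherwise.}
\end{cases}
$$
Matrices carry the Frobenius norm $|\cdot|$. For $A\in\M$ with rows $A_1,A_2$ we also
use the norm
$$
N(A)=|A_1|+|A_2|,\qquad\hbox{which satisfies}\qquad |A|\le N(A)\le\sqrt2\,|A| .
$$
The open squares $z+Q$, $z\in\ZZ^2$, are the \emph{cells} of $\Z$. Let $P_0$ project
each cell radially from its centre onto its boundary, and be the identity on $\Z$.
For invertible $A$ we set $u_A(x)=P_0(Ax)$ and $Q_A=A^{-1}(Q)$.

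\medskip
\noindent{\bf Theorem A} (subcritical regime).
{\em For $1<p<2$ the $\Gamma$-limit of $F^p_\e$ exists. It is $+\infty$ outside
$\WW^{1,p}(\Omega,\RR^2)$, and on this space it equals
$$
\int_\Omega\fh(\nabla u)\,\dd x .
$$
The density $\fh\colon\M\to[0,+\infty)$ is continuous, $p$-homogeneous and
quasiconvex, and it satisfies:

\smallskip
{\rm(i) (homogenization formula)} if $\det A\ne0$, then
\begin{multline}\label{eq:cell}
\fh(A)=\lim_{T\to+\infty}\frac{|\det A|}{T^2}
\inf\Bigl\{\int_{TQ_A}|\nabla u|^p\,\dd x:\ u\in\WW^{1,p}(TQ_A,\Z),\\
u=u_A\hbox{ near }\partial(TQ_A)\Bigr\};
\end{multline}

{\rm(ii) (two-sided estimates)} for every $A\ne0$,
\begin{equation}\label{eq:bounds}
N(A)^p+\frac{p-1}{2000}\,\frac{|\det A|}{(2-p)|A|^{2-p}}
\ \le\ \fh(A)\ \le\
N(A)^p+1000\,\frac{|\det A|}{(2-p)|A|^{2-p}} ;
\end{equation}
hence $\fh=N^p$ on singular matrices, and $\fh$ is neither convex nor polyconvex;

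\smallskip
{\rm(iii) (relaxation formula)} $\fh$ is the quasiconvex envelope of the function
$g_p$ given by the right-hand side of \eqref{eq:bounds}, with $g_p(0)=0$.}

\medskip
This contains Theorem A of \cite{BKS}, whose lower estimate has the additional factor
$8^{1/(2(1-p))}<1$. Item (iii) is new, and it is the starting point of our proof: we
take it as the \emph{definition} of $\fh$. Continuity, homogeneity, quasiconvexity and
the upper estimate then need no argument. The liminf inequality is also immediate,
because $g_p(\nabla u)=|\nabla u|^p$ for network-valued maps.

The limsup inequality is obtained in two steps. First, a layer of vortices along the
boundary of a square turns a linear map $Ax$ into a map whose image has zero area, at
a cost of at most $g_p(A)$ (Lemma~\ref{lem:vortices}). The network plays no role in
this step. Second, any map $v$ whose image is contained in a compact set of small
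area is uniformly close to maps $v_\e$ with values in $\e\Z$ such that
\begin{equation}\label{eq:intro}
|\nabla v_\e|\le N(\nabla v)\qquad\hbox{almost everywhere}
\end{equation}
(Lemma~\ref{lem:collapse}). The formula \eqref{eq:cell} is deduced afterwards.

When $p\ge2$ and $\det\nabla u=0$, smooth approximations of $u$ already have images of
small area. The second step alone then gives the recovery sequences for the following
result.

\medskip
\noindent{\bf Theorem B} (supercritical regime).
{\em For $p\ge2$ the $\Gamma$-limit of $F^p_\e$ exists and is
$$
F^p_0(u)=
\begin{cases}
\displaystyle\int_\Omega N(\nabla u)^p\,\dd x
&\hbox{if $u\in\WW^{1,p}(\Omega,\RR^2)$ and $\det\nabla u=0$ a.e.}\\
+\infty&\hbox{otherwise.}
\end{cases}
$$}

In \cite{BKS} recovery sequences for general $u$ are built for $p>2$ and convex
$\Omega$. Remark~4.11 there extends the construction to domains with connected
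exterior, and lists the case $p=2$ as open.

\medskip\noindent{\bf Relation to the literature}

\smallskip\noindent{\em The original proof.}
In \cite{BKS} the density is defined by \eqref{eq:cell} on invertible matrices and by
$N^p$ on singular ones. The $\Gamma$-convergence for $p<2$ is proved by means of
projections from averaged centres, De Giorgi's method for matching boundary values,
subadditivity arguments for two shapes of cell, and a blow-up argument for each rank.
A further long construction shows that the two definitions fit together continuously.
For $p>2$ the limit map is factored through an $\RR$-tree, using Lusin's condition
(N), the monotone-light factorization and dimension theory. None of these steps occurs
here, and no result of \cite{BKS} is assumed.

We do take from \cite{BKS} the observation \eqref{eq:rows}, the liminf inequality for
$p\ge2$, and the idea of proving the lower estimate in \eqref{eq:bounds} by testing the
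Jacobian with Lipschitz truncations \cite{AF} at all levels. In that estimate we use
Taylor's formula in place of the refined Jensen inequality \cite[Lemma~3.1]{BKS},
which shortens the proof and removes the exponential factor.

\smallskip\noindent{\em Contraction of strips.}
The idea behind \eqref{eq:intro} comes from Laczkovich's problem of mapping a planar
set of positive measure onto a square by a Lipschitz map. Preiss solved it by
contracting strips around Lipschitz graphs, and Matou\v{s}ek \cite{Mat} showed how to
find the strips with the Erd\H{o}s--Szekeres theorem \cite{ES}. Alberti, Cs\"ornyei and
Preiss \cite{ACP} cover a compact set of area $a$ by such strips, with total thickness
of order $\sqrt a$. Lemma~\ref{lem:collapse} is a lattice version of their arguments.
What we add is that the strips can be bounded by paths of the network, so that each
contraction preserves the network and is $1$-Lipschitz in exactly the norm that governs
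the energy. For other uses of $1$-Lipschitz maps that flatten small sets see
\cite{Gaspar,Takac}.

\smallskip\noindent{\em Relaxation and vortices.}
Besides basic real analysis, including the Hardy--Littlewood maximal inequality, the
only result we quote without proof is the relaxation theorem for continuous
integrands of standard growth \cite{Morrey,Dac82,AF}. It is stated as
Theorem~\ref{thm:relax}. The use of radial projections to remove the Jacobian when
$p<2$ goes back to Ball and Murat \cite{BM}.

\medskip\noindent{\bf Plan of the paper:}
Section~\ref{sec:sub} contains the collapsing lemma, the $\Gamma$-convergence for
$p<2$ and the homogenization formula. Section~\ref{sec:bounds} completes the proof of
Theorem A with the lower estimate. Theorem B is proved in Section~\ref{sec:super},
which depends only on Section~\ref{sec:collapse}. Section~\ref{sec:remarks} has two
remarks on the limit density.

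\section{The subcritical case \texorpdfstring{$p<2$}{p<2}}\label{sec:sub}

Throughout, $U\subset\RR^2$ is a bounded Lipschitz open set. For $y\in\RR^2$ we write
$|y|_1=|y_1|+|y_2|$ and $|y|_\infty=\max\{|y_1|,|y_2|\}$.

\subsection{Collapsing small sets into the network}\label{sec:collapse}

In this subsection $p>1$ is arbitrary. If $u\in\WW^{1,p}(U,\e\Z)$, then at almost every
point one component of $u$ lies in the countable set $\e(\frac12+\ZZ)$. The gradient of
a Sobolev function vanishes almost everywhere on each level set, so at almost every
point one row of $\nabla u$ is zero. Thus
\begin{equation}\label{eq:rows}
\det\nabla u=0\quad\hbox{and}\quad
|\nabla u|=N(\nabla u)=\max_{|\omega|=1}|\nabla u\,\omega|
\qquad\hbox{a.e., for }u\in\WW^{1,p}(U,\e\Z).
\end{equation}

\begin{lemma}[collapse of cells]\label{lem:collapse}
Let $E\subset\RR^2$ be compact and let $\delta>3|E|^{1/2}$. For all sufficiently small
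$\e>0$ there is a map $\Phi_\e\colon\RR^2\to\RR^2$, $1$-Lipschitz for $|\cdot|_1$,
such that
$$
\Phi_\e(E)\subset\e\Z\qquad\hbox{and}\qquad|\Phi_\e(y)-y|\le\delta\quad\hbox{for all }y\in\RR^2 .
$$
Moreover, if $v\in\WW^{1,p}(U,\RR^2)$ takes its values in $E$, then
\begin{equation}\label{eq:pointwise}
\Phi_\e\circ v\in\WW^{1,p}(U,\e\Z)\qquad\hbox{and}\qquad
|\nabla(\Phi_\e\circ v)|\le N(\nabla v)\quad\hbox{a.e.}
\end{equation}
\end{lemma}

\begin{figure}[ht!]
\centering
\begin{tikzpicture}[x=0.7cm,y=0.7cm]
  \fill[blue!10] (-0.5,0) -- (2,0) -- (2,1) -- (3,1) -- (3,2) -- (6,2) -- (6,3) -- (7.5,3)
     -- (7.5,4) -- (5,4) -- (5,3) -- (2,3) -- (2,2) -- (1,2) -- (1,1) -- (-0.5,1) -- cycle;
  \fill[blue!40] (1,0) rectangle (2,1);
  \fill[blue!40] (2,2) rectangle (3,3);
  \fill[blue!40] (4,2) rectangle (5,3);
  \fill[blue!40] (5,3) rectangle (6,4);
  \draw[gray!50,thin,step=1] (-0.5,-0.5) grid (7.5,4.5);
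  \draw[very thick] (-0.5,0) -- (2,0) -- (2,1) -- (3,1) -- (3,2) -- (6,2) -- (6,3) -- (7.5,3)
     node[right] {$S$};
  \draw[very thick,dashed] (-0.5,1) -- (1,1) -- (1,2) -- (2,2) -- (2,3) -- (5,3) -- (5,4) -- (7.5,4)
     node[right] {$S+d$};
  \draw[->,thick] (3.1,2.9) -- (3.9,2.1);
\end{tikzpicture}
\caption{A chain of four cells, and the strip that is collapsed onto $S$.}\label{fig:strip}
\end{figure}

\begin{proof}
\emph{Step 1: one chain.} A \emph{chain} is a finite family of cells whose centres can
be listed so that both coordinates are monotone, not necessarily strictly. Given a
chain, we construct a map $\phi\colon\RR^2\to\RR^2$, $1$-Lipschitz for $|\cdot|_1$,
such that
\begin{itemize}
\item $|\phi(y)-y|\le\sqrt2$ for all $y$;
\item $\phi$ sends $\Z$ and the cells of the chain into $\Z$;
\item $\phi$ sends every other cell either into $\Z$ or onto a cell.
\end{itemize}
After reflections in the axes we may assume that both coordinates are nondecreasing.
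Let $S\subset\Z$ be a doubly infinite path, made of unit steps to the right and
upwards, that passes through the lower right corners of the cells of the chain. Let
$d=(-1,1)$; see Fig.~\ref{fig:strip}. In the coordinates $s=y_1+y_2$, $t=y_2-y_1$ we
have $|y|_1=\max\{|s|,|t|\}$. The paths $S$ and $S+d$ are the graphs $t=\gamma(s)$ and
$t=\gamma(s)+2$, with $\gamma\colon\RR\to\RR$ a $1$-Lipschitz function. In these
coordinates define
$$
\phi(s,t)=\bigl(s,\ \min\{t,\max\{\gamma(s),t-2\}\}\bigr).
$$
Both entries are $1$-Lipschitz for the norm $\max\{|s|,|t|\}$, so $\phi$ is
$1$-Lipschitz for $|\cdot|_1$. The map $\phi$ is the identity below $S$, it projects
the strip between the two paths onto $S$ in the direction $-d$, and it is the lattice
translation by $-d$ above $S+d$. Since both paths lie in $\Z$, each cell is contained
in one of these three regions. The cells of the chain are in the strip, because their
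centres lie on $S+\frac12d$. This gives the three properties.

\smallskip
\emph{Step 2: $n$ cells.} Any $n$ real numbers $a_1,\dots,a_n$ contain a monotone
subsequence of length at least $\sqrt n$ \cite{ES}. (The well-known proof labels each
term by the lengths of the longest nondecreasing and nonincreasing subsequences ending
there; the $n$ labels are distinct pairs.) Order $n$ given cells by the first
coordinate of their centres and apply this to the second coordinate. We find among them
a chain of at least $\sqrt n$ cells.

We claim that a set meeting only $n$ cells is sent into $\Z$ by a composition of at most
$2\sqrt n$ maps of Step~1. For $n=0$ the set is already in $\Z$. For $n\ge1$, collapse
a chain of at least $\sqrt n$ of these cells. The image of the set meets at most
$n-\sqrt n$ cells, and the claim follows by induction, since
$$
1+2\sqrt{n-\sqrt n}\le2\sqrt n .
$$
The composition $\Phi$ is $1$-Lipschitz for $|\cdot|_1$ and moves points by at most
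$2\sqrt{2n}\le3\sqrt n$.

\smallskip
\emph{Step 3: scaling.} Let $n_\e$ be the number of cells that meet $E/\e$, let $\Phi$
be the corresponding composition, and set $\Phi_\e(y)=\e\Phi(y/\e)$. Then
$\Phi_\e(E)\subset\e\Z$, and $\Phi_\e$ moves points by at most $3(\e^2n_\e)^{1/2}$.
This is less than $\delta$ for small $\e$, because by compactness
$$
\e^2n_\e\le\bigl|\{y:{\rm dist}(y,E)\le\sqrt2\,\e\}\bigr|\longrightarrow|E| .
$$

Finally, $v_\e=\Phi_\e\circ v$ is a Sobolev map, as $\Phi_\e$ is Lipschitz. For each
unit vector $\omega$, absolute continuity on almost all lines parallel to $\omega$
gives
$$
|\nabla v_\e\,\omega|\le|\nabla v_\e\,\omega|_1\le|\nabla v\,\omega|_1\le N(\nabla v)
\qquad\hbox{a.e.}
$$
Taking the supremum over a countable dense set of directions and using
\eqref{eq:rows}, we obtain \eqref{eq:pointwise}.
\end{proof}

We call a sequence $(v_j)$ in $\WW^{1,p}(U,\RR^2)$ \emph{thin} if each $v_j$ takes its
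values in a compact set $E_j$, and $|E_j|\to0$.

\begin{corollary}[upper bound along thin sequences]\label{cor:thin}
If $(v_j)$ is thin and $v_j\to u$ in $\LL^p(\Omega,\RR^2)$, then
$$
\Gamma\hbox{-}\limsup_{\e\to0}F^p_\e(u)\le\liminf_{j\to\infty}\int_\Omega N(\nabla v_j)^p\,\dd x .
$$
\end{corollary}

\begin{proof}
By definition, the left-hand side is the supremum over $r>0$ of
$$
\limsup_{\e\to0}\ \inf\bigl\{F^p_\e(w):\|w-u\|_{\LL^p}<r\bigr\}.
$$
Fix $r$. For each large $j$, and then for all small $\e$, Lemma~\ref{lem:collapse}
gives a map $w=\Phi_\e\circ v_j$ with $\|w-u\|_{\LL^p}<r$ and
$F^p_\e(w)\le\int_\Omega N(\nabla v_j)^p\,\dd x$.
\end{proof}

\subsection{The homogenized energy density}

From now until the end of Section~\ref{sec:bounds} we assume $1<p<2$. We use the
following classical result; see \cite[Theorems 5.3, 6.9, 8.11 and 9.1]{Dac}.

\begin{theorem}[relaxation]\label{thm:relax}
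Let $g\colon\M\to\RR$ be continuous, with $|A|^p\le g(A)\le C(1+|A|^p)$. Its
quasiconvex envelope $g^{\rm qc}$, the largest quasiconvex function below $g$, is
continuous and is given by
\begin{equation}\label{eq:envelope}
g^{\rm qc}(A)=\inf\Bigl\{\int_Qg(A+\nabla\varphi)\,\dd x:\ \varphi\in\WW^{1,\infty}_0(Q,\RR^2)\Bigr\}.
\end{equation}
Moreover:

\smallskip
{\rm(a)} $u\mapsto\int_Ug^{\rm qc}(\nabla u)\,\dd x$ is sequentially weakly lower
semicontinuous on $\WW^{1,p}(U,\RR^2)$;

\smallskip
{\rm(b)} for each $u\in\WW^{1,p}(U,\RR^2)$ there are $u_j\in u+\WW^{1,p}_0(U,\RR^2)$
such that $u_j\to u$ in $\LL^p$ and
$\int_Ug(\nabla u_j)\,\dd x\to\int_Ug^{\rm qc}(\nabla u)\,\dd x$.
\end{theorem}

\begin{definition}\label{def:f}
We set $\fh=g_p^{\rm qc}$, where $g_p(0)=0$ and
$$
g_p(A)=N(A)^p+\frac{1000}{2-p}\,|\det A|\,|A|^{p-2}\qquad\hbox{for }A\neq0 .
$$
\end{definition}

Theorem~\ref{thm:relax} applies to $g_p$, since $|\det A|\le\frac12|A|^2$. Hence $\fh$
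is continuous and quasiconvex, and \eqref{eq:envelope} gives $\fh(tA)=|t|^p\fh(A)$ for
$t\in\RR$. As $N^p$ is convex,
\begin{equation}\label{eq:sandwich}
N^p\le\fh\le g_p .
\end{equation}
In particular $\fh=N^p$ on singular matrices, so that by \eqref{eq:rows}
\begin{equation}\label{eq:same}
\fh(\nabla u)=|\nabla u|^p\qquad\hbox{a.e., for }u\in\WW^{1,p}(U,\e\Z).
\end{equation}

\subsection{Insertion of vortices}

On $Q\setminus\{0\}$ we have $P_0(y)=y/(2|y|_\infty)$, and
$|\nabla P_0(y)|=|y|/(2|y|_\infty^2)\le1/|y|$ almost everywhere. Since $p<2$, it follows
that $P_0\in\WW^{1,p}_{\rm loc}(\RR^2,\Z)$ and
\begin{equation}\label{eq:vortex}
\int_Q|\nabla P_0|^p\,\dd y\le\int_{\{|y|<1\}}|y|^{-p}\,\dd y=\frac{2\pi}{2-p}.
\end{equation}

\begin{lemma}[a boundary layer of vortices]\label{lem:vortices}
For every $A\in\M$ there is a map $w_A\in Ax+\WW^{1,p}_0(Q,\RR^2)$, with values in a
compact null set, such that
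$$
\int_QN(\nabla w_A)^p\,\dd x\le g_p(A).
$$
\end{lemma}

\begin{proof}
If $\det A=0$, take $w_A(x)=Ax$. Otherwise let $\sigma_1\ge\sigma_2>0$ be the singular
values of $A$, let $\nu$ be a unit vector with $|A\nu|=\sigma_2$, and let
$k=\lceil\sigma_1/\sigma_2\rceil\le2\sigma_1/\sigma_2$. On $\overline Q$ define
$$
\ell(x)=Ax-\zeta(x)\,(x\cdot\nu)\,A\nu,\qquad
\zeta(x)=\min\{1,k\,{\rm dist}(x,\partial Q)\}.
$$
Then $\ell=Ax$ on $\partial Q$. From
$\nabla\ell=A(I-\zeta\,\nu\otimes\nu)-(x\cdot\nu)\,A\nu\otimes\nabla\zeta$ we get
$$
{\rm Lip}(\ell)\le\sigma_1+k\sigma_2/\sqrt2\le3|A| .
$$

Divide $Q$ into $k^2$ equal squares. On those that do not touch $\partial Q$ set
$w_A=\ell$. There $\ell(x)=A'x$ with $A'=A(I-\nu\otimes\nu)$. The matrix $A'$ is
singular, and $N(A')\le N(A)$ because its rows are orthogonal projections of the rows
of $A$. These squares therefore contribute at most $N(A)^p$ to the integral.

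On each of the remaining squares set $w_A=\ell\circ P$, where $P$ is the radial
projection of the square from its centre onto its boundary. There
$N(\nabla w_A)\le3\sqrt2\,|A|\,|\nabla P|$, so by \eqref{eq:vortex} the mean of
$N(\nabla w_A)^p$ is at most $36\pi|A|^p/(2-p)$. The total area of these squares is at
most
$$
\frac4k\le\frac{4\sigma_2}{\sigma_1}=\frac{4|\det A|}{\sigma_1^2}\le\frac{8|\det A|}{|A|^2}.
$$
Since $288\pi<1000$, the estimate follows. On the edges of all the squares
$w_A=\ell$, so $w_A\in Ax+\WW^{1,p}_0(Q,\RR^2)$. Its values lie in the union of the
segment $A'\overline Q$ and of the images of the edges under $\ell$, which is a compact
null set.
\end{proof}

\begin{proposition}[thin approximation]\label{prop:thin}
Every $u\in\WW^{1,p}(U,\RR^2)$ is the $\LL^p$-limit of a thin sequence $(v_j)$ with
$$
\limsup_{j\to\infty}\int_UN(\nabla v_j)^p\,\dd x\le\int_U\fh(\nabla u)\,\dd x .
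$$
If $u$ is affine, one can take $v_j\in u+\WW^{1,p}_0(U,\RR^2)$.
\end{proposition}

\begin{proof}
Fix $\eta>0$. The functional $\int_Ug_p(\nabla\,\cdot\,)\,\dd x$ is strongly continuous
on $\WW^{1,p}$. By Theorem~\ref{thm:relax}(b) and density there is therefore a
Lipschitz piecewise-affine map $h$ on $\overline U$, with finitely many pieces, such
that
$$
\|h-u\|_{\LL^p}<\eta,\qquad\int_Ug_p(\nabla h)\,\dd x<\int_U\fh(\nabla u)\,\dd x+\eta .
$$
If $u$ is affine we may take $h=u$ on $\partial U$, since compactly supported
piecewise-affine maps are dense in $\WW^{1,p}_0$.

For $r>0$ consider the squares $c+rQ$, $c\in r\ZZ^2$, that are contained in $U$ and on
which $h$ is affine. On each of them replace $h$ by
$$
h(c)+r\,w_A\Bigl(\frac{x-c}r\Bigr),\qquad A=\nabla h(c).
$$
We obtain a map $h_r\in h+\WW^{1,p}_0(U,\RR^2)$. By Lemma~\ref{lem:vortices} on the
squares, and by $N^p\le g_p$ elsewhere,
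$$
\int_UN(\nabla h_r)^p\,\dd x\le\int_Ug_p(\nabla h)\,\dd x .
$$
Only finitely many maps $w_A$ occur, and they are bounded, so $h_r\to h$ uniformly as
$r\to0$. The part $R_r$ of $\overline U$ not covered by the squares is compact, and
$|R_r|\to0$. The values of $h_r$ lie in the union of finitely many compact null sets
and of the compact set $h(R_r)$, whose area is at most ${\rm Lip}(h)^2|R_r|$. It
suffices to take $v_j=h_r$, with $\eta=1/j$ and $r$ small enough.
\end{proof}

\subsection{Proof of the lower and upper bounds in the homogenization theorem}

Let $u_\e\to u$ in $\LL^p(\Omega,\RR^2)$, along a sequence $\e\to0$ on which
$F^p_\e(u_\e)$ is bounded. Then $u\in\WW^{1,p}(\Omega,\RR^2)$ and $u_\e\rightharpoonup u$
in this space. By \eqref{eq:same} and Theorem~\ref{thm:relax}(a),
$$
\liminf_{\e\to0}F^p_\e(u_\e)=\liminf_{\e\to0}\int_\Omega\fh(\nabla u_\e)\,\dd x
\ge\int_\Omega\fh(\nabla u)\,\dd x .
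$$
The matching upper bound is Proposition~\ref{prop:thin} combined with
Corollary~\ref{cor:thin}. This proves the $\Gamma$-convergence in Theorem A, together
with (iii). Recovery sequences of bounded energy also converge weakly in $\WW^{1,p}$,
so the result holds for that convergence as well.

\subsection{Boundary conditions and the homogenization formula}

Let $\det A\ne0$ and $D=Q_A$. If $T$ is an odd positive integer, then
$\partial Q\subset\frac1T\Z$, so the linear map itself is an admissible boundary datum.
For such $T$ we set
\begin{equation}\label{eq:mu}
\mu_T(A)=\inf\Bigl\{\fint_D|\nabla w|^p\,\dd x:\
w\in\WW^{1,p}(D,\tfrac1T\Z),\ \ w-Ax\in\WW^{1,p}_0(D,\RR^2)\Bigr\}.
\end{equation}

\begin{proposition}[linear boundary values]\label{prop:odd}
$\mu_T(A)\to\fh(A)$ as $T\to\infty$ through odd integers.
\end{proposition}

\begin{proof}
Since $\fh$ is continuous with $p$-growth, its quasiconvexity inequality extends by
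density to test functions in $\WW^{1,p}_0$. With \eqref{eq:same} this gives
$\mu_T(A)\ge\fh(A)$.

For the opposite bound we build a map that overshoots $Q$ near $\partial D$, and then
project it back. Write $\e=1/T$ and $\rho(x)=2|Ax|_\infty$, so that $D=\{\rho<1\}$. Fix
$\theta\in(\frac12,1)$. By Proposition~\ref{prop:thin} there is a map
$v\in\theta^{-2}Ax+\WW^{1,p}_0(\theta D,\RR^2)$, with values in a compact set $E$, such
that
$$
3|E|^{1/2}<\frac{1-\theta}2,\qquad
\int_{\theta D}N(\nabla v)^p\,\dd x\le|D|\,\bigl(\fh(\theta^{-2}A)+1-\theta\bigr).
$$
For small $\e$ let $\Phi_\e$ be given by Lemma~\ref{lem:collapse}, with
$\delta=(1-\theta)/2$. Extend $v$ to the frame $\{\theta\le\rho\le1\}$ by
$v(x)=Ax/\rho(x)^2$, which has the right trace on $\partial(\theta D)$, and define on
$D$
$$
w=v+\zeta\,(\Phi_\e\circ v-v),\qquad\zeta=\min\Bigl\{1,\frac{1-\rho}{1-\theta}\Bigr\}.
$$
Then $w=Ax$ on $\partial D$. On $\theta D$ we have $w=\Phi_\e\circ v\in\e\Z$ and
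$|\nabla w|\le N(\nabla v)$. On the frame,
$$
2|w|_\infty\ge\frac1\rho-(1-\rho)\ge1,\qquad
|\nabla w|\le\sqrt2\,|\nabla v|+\tfrac12|\nabla\rho|\le C|A|,
$$
with $C$ an absolute constant. Thus $w$ takes its values in
$\e\Z\cup(\RR^2\setminus Q)$. The nearest-point projection $\Pi$ onto $\overline Q$ is
$1$-Lipschitz, fixes $\overline Q$, and sends $\RR^2\setminus Q$ into
$\partial Q\subset\e\Z$. Hence $\Pi\circ w$ is admissible in \eqref{eq:mu}, and
$$
\limsup_{T\to\infty}\mu_T(A)\le\fh(\theta^{-2}A)+(1-\theta)+(C|A|)^p(1-\theta^2).
$$
We conclude by letting $\theta\to1$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm A(i)}]
For real $T>1$ let $m_T(A)$ be the expression under the limit in \eqref{eq:cell}, and
choose odd integers $T_-\in[T-2,T)$ and $T_+\in(T,T+2]$. By scaling,
$|D|\,T_\pm^2\,\mu_{T_\pm}(A)$ is the infimum of the energy of the maps in
$\WW^{1,p}(T_\pm D,\Z)$ with trace $Ax$, and $Ax$ is also the trace of $u_A$ on
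$\partial(T_\pm D)$. Extension by $u_A$ therefore turns a competitor on $T_-D$ into one
for $m_T(A)$, and a competitor for $m_T(A)$ into one on $T_+D$. The set
$T_+Q\setminus T_-Q$ meets $O(T)$ cells, so by \eqref{eq:vortex} each extension costs
$O(T)$. Hence, with $C=C(A,p)$,
$$
T_+^2\,\mu_{T_+}(A)-CT\le T^2\,m_T(A)\le T_-^2\,\mu_{T_-}(A)+CT ,
$$
and Proposition~\ref{prop:odd} gives $m_T(A)\to\fh(A)$.
\end{proof}

\section{Estimates and convexity properties of \texorpdfstring{$f^p_{\rm hom}$}{the density}}
\label{sec:bounds}

By \eqref{eq:sandwich}, the only part of \eqref{eq:bounds} still to be proved is the
lower estimate for $\det A\ne0$. The next lemma is a form of the truncation argument in
\cite[Lemma~3.3]{BKS}.

\begin{lemma}[tail estimate]\label{lem:tail}
Let $\det A\ne0$ and $D=Q_A$. If $u\in Ax+\WW^{1,p}_0(D,\RR^2)$ and $\det\nabla u=0$
almost everywhere in $D$, then
$$
\fint_D(|\nabla u|-s)_+\,\dd x\ge\frac{|\det A|}{1296\,s}\qquad\hbox{for all }s\ge|A| .
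$$
\end{lemma}

\begin{proof}
Extend $u$ by $Ax$ to the plane. The function $\psi=(|\nabla u|-s)_+$ vanishes outside
$D$. Let $G$ be the set where its centred maximal function exceeds $s$. Then $G$ is
bounded, and $|G|\le\frac9s\int_D\psi\,\dd x$ by the Hardy--Littlewood inequality
\cite[Theorem~7.4]{Rudin}. If $x\notin G$ is a Lebesgue point of $u$, then integration
along rays and $|\nabla u|\le s+\psi$ give
$$
\fint_{B_r(x)}|u-u(x)|\,\dd y\le r\int_0^1\fint_{B_{tr}(x)}|\nabla u|\,\dd y\,\dd t\le2sr
\qquad\hbox{for all }r>0.
$$
For two such points $x,x'$ at distance $r$, the set $B_r(x)\cap B_r(x')$ fills more
than a third of each disc. Averaging over it, we get $|u(x)-u(x')|\le12sr$. Extending
each component from these points, we obtain a map $v$ on $\RR^2$ with
$12s$-Lipschitz components and with $v=u$, $\nabla v=\nabla u$ almost everywhere
outside $G$.

Since $v=Ax$ outside a bounded set, $\int_{\RR^2}(\det\nabla v-\det A)\,\dd x=0$. Now
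$\det\nabla v$ equals $\det A$ outside $D\cup G$ and vanishes on $D\setminus G$, so
$$
|D\cup G|\,|\det A|=\Bigl|\int_G\det\nabla v\,\dd x\Bigr|\le144\,s^2|G|
\le1296\,s\int_D\psi\,\dd x ,
$$
which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem {\rm A(ii)}]
Let $\det A\ne0$ and $a=N(A)\ge|A|$. For all $t\ge0$,
$$
t^p\ge a^p+p\,a^{p-1}(t-a)+p(p-1)\int_a^\infty s^{p-2}(t-s)_+\,\dd s .
$$
This is Taylor's formula if $t\ge a$, and convexity if $t<a$. Take $t=|\nabla u(x)|$,
with $u$ admissible in \eqref{eq:mu}, and average over $D$. The linear term has
nonnegative mean, since
$\fint_D|\nabla u|\,\dd x=\fint_DN(\nabla u)\,\dd x\ge a$ by \eqref{eq:rows} and
Jensen's inequality. By Lemma~\ref{lem:tail},
\begin{equation}\label{eq:lower}
\fint_D|\nabla u|^p\,\dd x\ge a^p+\frac{p(p-1)}{1296}\,|\det A|\int_a^\infty s^{p-3}\,\dd s
=a^p+\frac{p(p-1)}{1296}\,\frac{|\det A|}{(2-p)\,a^{2-p}} .
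\end{equation}
By Proposition~\ref{prop:odd} the same bound holds for $\fh(A)$. Since
$a^{2-p}\le\sqrt2\,|A|^{2-p}$ and $1296\sqrt2<2000$, we obtain \eqref{eq:bounds}.

The identity matrix is the midpoint of ${\rm diag}(2,0)$ and ${\rm diag}(0,2)$. At these
two matrices $\fh=2^p$, whereas $\fh(I)>2^p$. So no affine minorant of $\fh$ touches it
at $I$, and $\fh$ is not convex. If $\fh$ were polyconvex, there would be $B\in\M$ and
$b\in\RR$ with
$$
\fh(X)\ge\fh(I)+B:(X-I)+b\,(\det X-1)\qquad\hbox{for all }X\in\M .
$$
As $p<2$, the choice $X={\rm diag}(t,\pm t)$ with $t\to\infty$ forces $b=0$. The
right-hand side is then an affine minorant touching at $I$, a contradiction. The proof
of Theorem A is complete.
\end{proof}

\section{The supercritical case \texorpdfstring{$p\ge2$}{p>=2}}\label{sec:super}

\begin{proof}[Proof of Theorem {\rm B}]
\emph{Lower bound.} Let $u_\e\to u$ in $\LL^p(\Omega,\RR^2)$ with $F^p_\e(u_\e)$
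bounded, so that $u_\e\rightharpoonup u$ in $\WW^{1,p}(\Omega,\RR^2)$. For
$v\in\WW^{1,2}(\Omega,\RR^2)$ and $\varphi\in\CC^\infty_c(\Omega)$ we have
$$
\int_\Omega\varphi\det\nabla v\,\dd x
=\int_\Omega v_1\,(\partial_1v_2\,\partial_2\varphi-\partial_2v_2\,\partial_1\varphi)\,\dd x .
$$
For $v=u_\e$ the left-hand side is zero by \eqref{eq:rows}, and the right-hand side
passes to the limit. Hence $\det\nabla u=0$ almost everywhere. By \eqref{eq:rows} and
the convexity of $N^p$,
$$
\liminf_{\e\to0}F^p_\e(u_\e)=\liminf_{\e\to0}\int_\Omega N(\nabla u_\e)^p\,\dd x\ge F^p_0(u).
$$

\emph{Upper bound.} Let $u\in\WW^{1,p}(\Omega,\RR^2)$ with $\det\nabla u=0$ almost
everywhere, and choose $v_j\in\CC^\infty(\RR^2,\RR^2)$ converging to $u$ in
$\WW^{1,p}(\Omega,\RR^2)$. Since $|\partial\Omega|=0$ and $p\ge2$, the area formula
gives
$$
|v_j(\overline\Omega)|\le\int_\Omega|\det\nabla v_j|\,\dd x
\longrightarrow\int_\Omega|\det\nabla u|\,\dd x=0 .
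$$
So $(v_j)$ is thin. As $\int_\Omega N(\nabla v_j)^p\,\dd x\to F^p_0(u)$,
Corollary~\ref{cor:thin} gives the limsup inequality.
\end{proof}

\section{Concluding remarks: the limit density}\label{sec:remarks}

Let $1<p<2$. The following two observations were not used above.

\begin{remark}[an intrinsic characterization]\rm
The value $1000$ in Definition~\ref{def:f} has no significance, and any larger constant
gives the same envelope. In fact $\fh$ is the largest quasiconvex function $f$ with
$|f|\le C(1+|\cdot|^p)$ for some $C$, and with $f\le|\cdot|^p$ on the matrices that have
a zero row. Indeed, $\fh$ has these properties. Conversely, any such $f$ satisfies
$f(A)\le\mu_T(A)$ for invertible $A$ and odd $T$, so $f\le\fh$ by
Proposition~\ref{prop:odd} and continuity.
\end{remark}

\begin{remark}[a better lower constant]\rm
The Burkholder--\v{S}ver\'ak function $L\colon\M\to\RR$ has recently been shown to be
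quasiconvex \cite[Theorem~1]{Iw}. It is Lipschitz, it equals $\det X$ when $X$ has
operator norm at most one, and it equals $(|X|-1)_+$ when $\det X=0$. Apply this to
$u/s$, after changing the sign of one component if $\det A<0$. The result is
Lemma~\ref{lem:tail} with $1$ in place of $1296$, and \eqref{eq:lower} then gives
$$
\fh(A)\ge N(A)^p+\frac{p(p-1)}{2-p}\,\frac{|\det A|}{N(A)^{2-p}}\qquad\hbox{for }A\ne0 .
$$
\end{remark}

\end{document}
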